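# Hardy, Calderón and Stieltjes operators on weighted variable Lebesgue spaces with arbitrary exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the two-weight inequalities $L^{p(\cdot)}\to L^{q(\cdot)}$ for the Hardy operator, the Calderón operator and the Stieltjes transform, for arbitrary measurable exponents with values in $[1,\infty]$. The criterion is that an explicit planar set has finite area, and it determines the norm of the Hardy operator up to absolute constants. For one weight and one exponent we obtain a Muckenhoupt-type integral test, which also characterizes the maximal operator over the intervals $(0,b)$. Finally, we determine exactly the exponents for which the condition $A_{p(\cdot),q(\cdot),0}$ is sufficient. This answers a question of Cruz-Uribe, Dalmasso, Martín-Reyes and Ortega Salvador. In particular, the logarithm in their log-Hölder hypotheses can be replaced by an iterated logarithm, and this rate is optimal when $p(\cdot)=q(\cdot)$.

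## 1. Introduction

All functions are measurable and defined on $(0,\infty)$. An *exponent* is a function $p$ with values in $[1,\infty]$. Its pointwise conjugate is $p'$, and $p^-,p^+$ are its essential bounds. Put
$$\rho_p(f)=\int_0^\infty |f(x)|^{p(x)}dx,\qquad \|f\|_p=\inf\{\mu>0:\rho_p(f/\mu)\le1\},$$
where $a^\infty=0$ for $0\le a\le1$ and $a^\infty=\infty$ for $a>1$. A *weight* is a function $w$ with $0<w<\infty$, and $L^p_w$ has norm $\|fw\|_p$.

The Calderón operator, the Stieltjes transform and the associated maximal operator are
$$C_\lambda f(x)=\int_0^\infty\frac{f(y)\,dy}{\max(x,y)^\lambda},\qquad S_\lambda f(x)=\int_0^\infty\frac{f(y)\,dy}{(x+y)^\lambda},\qquad Nf(x)=\sup_{b>x}\frac1b\int_0^b|f|.$$
For $f\ge0$ we have $2^{-\lambda}C_\lambda f\le S_\lambda f\le C_\lambda f$ and $Nf\le C_1f$.

### 1.1. Previous results

For constant exponents, the two-weight Hardy inequality was characterized by Muckenhoupt [18] and Bradley [3] when $p\le q$, and by Maz'ya and Rozin [17] when $q<p$. The Stieltjes transform was treated by Andersen [1] and Sinnamon [20]. The link between $N$ and $C_1$ is due to Duoandikoetxea, Martín-Reyes and Ombrosi [8].

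For variable exponents, suppose that
$$0<\lambda\le1,\qquad 1<p^-\le p^+<\frac1{1-\lambda},\qquad \frac1q=\frac1p-(1-\lambda),\tag{1.1}$$
with $1/0=\infty$. One writes $w\in A_{p,q,0}$ if
$$\sup_{b>0}\,b^{-\lambda}\|w\chi_{(0,b)}\|_q\,\|w^{-1}\chi_{(0,b)}\|_{p'}<\infty,$$
and $A_{p,0}=A_{p,p,0}$. Cruz-Uribe, Dalmasso, Martín-Reyes and Ortega Salvador [4, Theorems 1.6 and 1.8] assume in addition that
$$|p(x)-p_0|\le\frac{C}{\log(1/x)}\quad(x<1/2),\qquad |p(x)-p_\infty|\le\frac{C}{\log(e+x)}.\tag{1.2}$$
They prove that $A_{p,q,0}$ then characterizes the strong and weak type inequalities $L^p_w\to L^q_w$ for $C_\lambda$ and $S_\lambda$, and for $N$ when $\lambda=1$. They ask whether (1.2) can be weakened [4, Remark 1.7].

The explicit two-weight criteria for the Hardy operator that I know in this setting all restrict the exponents. They assume regularity at $0$ and $\infty$ [5, 16], monotonicity [15], or Berezhnoi's $\ell$-condition on the pair of spaces [14], which covers $p^+\le q^-$. Modular inequalities in Orlicz spaces were characterized by Bloom and Kerman [2] under a convexity assumption, and by Lai [11] through tests over all covering sequences.

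For the Hardy–Littlewood operator $M$ and $1<p^-\le p^+<\infty$, there are recent results without regularity assumptions.

- Lerner [12] proved that boundedness on $L^p_w$ passes to the associate space.
- Gonçalves, Oikari and Roberts [9] characterized boundedness on $L^p_w$ by the Muckenhoupt condition together with the existence of an auxiliary integrable function generating two $A_1$ weights.
- Lerner [13] gave an integral test in the unweighted case.

These results do not characterize the operators studied here. Already for constant $p$, the class $A_{p,0}$ is strictly larger than the Muckenhoupt class.

### 1.2. New results

Let $p,q$ be any exponents, let $u,v$ take values in $[0,\infty)$, and put
$$Tf(x)=u(x)\int_0^xf(y)v(y)\,dy.$$
Let $\|T\|\in[0,\infty]$ be the best constant in $\|Tf\|_q\le C\|f\|_p$, $f\ge0$. For $K>0$, let $\Omega_K(u,v)$ be the set of $(s,t)\in(0,\infty)^2$ such that, for some $r>0$,
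$$st<\min\left\{1,\ \int_r^\infty\Big(\frac{s\,u(x)}K\Big)^{q(x)}dx,\ \int_0^r\big(t\,v(x)\big)^{p'(x)}dx\right\}.\tag{1.3}$$
The integrals are lower semicontinuous in $s$ and $t$, so this set is open. It decreases as $K$ increases. We write $|\Omega_K|$ for its area.

**Theorem A.** *The operator $T:L^p\to L^q$ is bounded if and only if $|\Omega_K(u,v)|<\infty$ for some $K$. Moreover, with $D=\inf\{K:|\Omega_K(u,v)|\le1\}$,*
$$D/16\le\|T\|\le1200\,D.$$
*The same holds for $\widetilde Tf(x)=u(x)\int_x^\infty fv$ and the set $\widetilde\Omega_K(u,v)$ obtained by exchanging the two intervals of integration in (1.3).*

*Consequently, for any $\lambda>0$, any exponents $p,q$ and any weights $w_1,w_2$, the operators $C_\lambda$ and $S_\lambda$ are bounded from $L^p_{w_1}$ to $L^q_{w_2}$ if and only if, for some $K$,*
$$\big|\Omega_K(x^{-\lambda}w_2,\,w_1^{-1})\big|+\big|\widetilde\Omega_K(w_2,\,x^{-\lambda}w_1^{-1})\big|<\infty.$$

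There is no regularity hypothesis and no relation between $p$, $q$ and $\lambda$. The exponents may take the values $1$ and $\infty$.

For one weight and $\lambda=1$ there is a test closer to $A_{p,0}$. Define
$$\mathcal A(b,\tau)=\frac1b\,\big\|\tau^{-1/p(\cdot)}w\chi_{(0,b)}\big\|_p\,\big\|\tau^{1/p(\cdot)}w^{-1}\chi_{(0,b)}\big\|_{p'}.$$
The condition $w\in A_{p,0}$ says that $\mathcal A(\cdot,1)$ is bounded. For constant $p$, the quantity $\mathcal A$ does not depend on $\tau$.

**Theorem B.** *Let $1<p^-\le p^+<\infty$ and let $w$ be a weight. The following are equivalent.*

(i) *$N$ is bounded on $L^p_w$.*

(ii) *$C_1$, or equivalently $S_1$, is bounded on $L^p_w$.*

(iii) *For some $K$,*
$$\int_0^\infty\big|\{0<\tau<1:\mathcal A(b,\tau)>K\}\big|\,\frac{db}b<\infty.$$

Since $C_1$ is symmetric, it follows that $N$ is bounded on $L^p_w$ if and only if it is bounded on $L^{p'}_{w^{-1}}$.

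The third theorem gives the exact range of validity of the theorems of [4]. Let $I_k=(2^{k-1},2^k]$, and put
$$\beta_j=\operatorname*{ess\,inf}_{I_j}\frac1p,\qquad\gamma_k=\operatorname*{ess\,sup}_{I_k}\frac1q,\qquad d_{jk}=\max(\gamma_k-\beta_j,0)\in[0,1].$$
Consider the condition
$$\text{for every }\varepsilon>0\text{ there is }\Lambda>0\text{ such that}\quad\sum_{j,k\in\mathbb Z}2^{-(\Lambda+\varepsilon|j-k|)/d_{jk}}<\infty,\tag{1.4}$$
where terms with $d_{jk}=0$ are zero. As in [4], an operator $Q$ is of *weak type* if $\mu\|w\chi_{\{|Qf|>\mu\}}\|_q\le C\|fw\|_p$ for all $f$ and all $\mu>0$.

**Theorem C.** *Assume only (1.1). Let $Q$ be $C_\lambda$ or $S_\lambda$, or $N$ if $\lambda=1$.*

(a) *$Q$ is of weak type if and only if $w\in A_{p,q,0}$.*

(b) *$Q:L^p_w\to L^q_w$ is bounded for every $w\in A_{p,q,0}$ if and only if (1.4) holds.*

The class $A_{p,q,0}$ is never empty, as the construction in Section 6 shows.

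**Corollary D.** *Assume (1.1), and put $\ell(x)=\log|\log x|$. Oscillations are understood in the essential sense.*

1. *Condition (1.4) holds if $p=p_1+p_2$ where, as $x\to0$ and as $x\to\infty$,*
$$\operatorname{osc}_{(x,2x)}p_1=o(1/\ell(x)),\qquad p_2(x)=O(1/\ell(x)).$$
2. *For $\lambda=1$ both rates are sharp. The $o$ cannot be replaced by $O$, and $O(1/\ell)$ cannot be replaced by $O(h/\ell)$ for any function $h\to\infty$.*
3. *For $\lambda<1$, condition (1.4) holds if $1/p$ has oscillation at most $1-\lambda$ on each of $(0,a)$ and $(1/a,\infty)$, for some $a>0$. In particular, it holds whenever $p$ has limits at $0$ and $\infty$.*

Taking $p_1=p_0\chi_{(0,1)}+p_\infty\chi_{[1,\infty)}$, we see that (1.2) can be replaced by
$$|p(x)-p_0|\le\frac C{\log\log(1/x)}\ \text{ near }0,\qquad|p(x)-p_\infty|\le\frac C{\log\log x}\ \text{ near }\infty.$$
Limits need not exist. For $\lambda=1$, the exponent $p(x)=3+\sin\sqrt{|\log x|}$ satisfies (1.4).

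**Sources of ideas.** Discretizing a Hardy integral along its level sets is classical. Testing at all modular levels, up to a summable error, goes back to Diening [6] and is also used in [9]. The form of the test in Theorem B parallels Lerner's unweighted test [13]. Series like (1.4) occur in Nekvinda's work [19] on shifts in variable sequence spaces. Our proofs use only basic properties of the Luxemburg norm.

## 2. Preliminaries

We use the following standard facts [7, 10]. The modular is convex, $\|f\|_p\le1$ if and only if $\rho_p(f)\le1$, and the norm has the Fatou property. Young's inequality gives
$$ab\le a^p+b^{p'}\qquad(a,b\ge0,\ 1\le p\le\infty).\tag{2.1}$$

**Lemma 1.** *Let $h\ge0$ be finite-valued and let $0<\tau<\rho_{p'}(h)$. There is $f\ge0$, vanishing where $h$ vanishes, with $\rho_p(f)\le\tau$ and $\int fh\ge\tau$.*

*Proof.* If $\{p=1,\ h>1\}$ has positive measure, take any $f\ge0$ supported there with $\int f=\tau$. Otherwise, $h^{p'}dx$ is a nonatomic $\sigma$-finite measure on $\{p>1,\ h>0\}$ of total mass greater than $\tau$. Choose a subset $E$ of mass $\tau$ and put $f=h^{p'-1}\chi_E$. Then $\int fh=\tau$, and $f^p\le h^{p'}$ on $E$. ∎

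Lemma 1, (2.1) and the Fatou property give, for every $h\ge0$,
$$\|h\|_{p'}\le\sup\Big\{\int fh:\ f\ge0,\ \rho_p(f)\le1\Big\}\le2\|h\|_{p'}.\tag{2.2}$$

For $\tau>0$ put
$$\|h\|_{p,\tau}=\|\tau^{-1/p(\cdot)}h\|_p=\inf\{\mu>0:\rho_p(h/\mu)\le\tau\}.$$
Convexity and (2.1) give
$$\|h\|_{p,\tau'}\le\|h\|_{p,\tau}\le\frac{\tau'}\tau\|h\|_{p,\tau'}\qquad(\tau\le\tau'),\tag{2.3}$$
$$\int|fh|\le2\tau\|h\|_{p',\tau}\qquad\text{if }\rho_p(f)\le\tau.\tag{2.4}$$
Finally, if $p^+\le R<\infty$ and the sets $E_i$ are disjoint, then
$$\sum_i\|h\chi_{E_i}\|_{p,\tau}^R\le\|h\|_{p,\tau}^R.\tag{2.5}$$
To see this, reduce to $\tau=1$ and $\|h\|_p=1$, and use that $\|g\|_p^R\le\rho_p(g)$ when $\rho_p(g)\le1$.

## 3. Proof of Theorem A

Let $\|T\|_*$ be the supremum of $\int g\,Tf$ over $f,g\ge0$ with $\rho_p(f)\le1$ and $\rho_{q'}(g)\le1$. By (2.2),
$$\|T\|\le\|T\|_*\le2\|T\|.$$
We compute areas in the coordinates $(s,\tau)$, where $\tau=st$. The area element is $\frac{ds}s\,d\tau$.

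### Necessity

Suppose $K>16\|T\|$. For $k\in\mathbb Z$ put
$$\theta_k=\sup\{st:(s,t)\in\Omega_K,\ 2^k\le s<2^{k+1}\},$$
with $\sup\emptyset=0$. Then $|\Omega_K|\le\log2\sum_k\theta_k$, so it suffices to show that $\sum_k\theta_k\le1$.

Suppose not. Then there are a finite set $J$ and points $(s_k,t_k)\in\Omega_K$, $k\in J$, with $2^k\le s_k<2^{k+1}$ and $\sigma:=\sum_Js_kt_k>1$. Each term is less than $1$, so by taking $J$ minimal we may assume $\sigma<2$.

Let $r_k$ be a value of $r$ for which $(s_k,t_k)$ satisfies (1.3). Lemma 1, with $\tau=s_kt_k$, gives $f_k\ge0$ supported in $(0,r_k)$ and $g_k\ge0$ supported in $(r_k,\infty)$ such that
$$\rho_p(f_k),\ \rho_{q'}(g_k)\le s_kt_k,\qquad\int f_kv\ge s_k,\qquad\int g_ku\ge Kt_k.$$
Put $f=\max_Jf_k$ and $g=\max_Jg_k$. Their modulars are at most $\sigma$, so those of $f/\sigma$ and $g/\sigma$ are at most $1$.

A finite sum of distinct powers of $2$ is at most twice its largest term. Since $\int_0^xfv\ge2^k$ whenever $x>r_k$, we get
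$$\int_0^xfv\ge\frac12\sum_{k\in J}2^k\chi_{(r_k,\infty)}(x).$$
Therefore
$$\sigma^2\|T\|_*\ge\int g\,Tf\ge\frac12\sum_{k\in J}2^k\int g_ku\ge\frac K4\sigma.$$
This gives $K\le8\|T\|_*\le16\|T\|$, a contradiction. Hence $|\Omega_K|\le\log 2<1$, and $D\le16\|T\|$.

### Sufficiency

Suppose $a=|\Omega_K|<\infty$. We prove
$$\|T\|_*\le64\max(2,e^{2a})\,(1+3a/2)\,K.\tag{3.1}$$
For $a\le1$ the right side is less than $1200K$, so this gives both sufficiency and the upper bound.

Replacing $u$ by $u/K$, assume $K=1$. Let $f,g\ge0$ satisfy $\rho_p(f)\le1/2$ and $\rho_{q'}(g)\le1/2$. By monotone convergence we may assume that $fv$ and $gu$ are integrable.

Put $F(x)=\int_0^xfv$ and $J=\{k\in\mathbb Z:2^k<F(\infty)\}$. For $k\in J$ let $x_k$ be the largest solution of $F(x)=2^k$, and put $x_k=\infty$ for $k\notin J$. For $k\in J$ define
$$G_k=\int_{x_k}^{x_{k+1}}gu,\qquad m_k=2^{k-3}G_k,$$
$$\tau_k=\max\big\{\rho_p(f\chi_{(x_{k-1},x_k)}),\ \rho_{q'}(g\chi_{(x_k,x_{k+1})})\big\}.$$
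Then $\tau_k\le1/2$, $\sum\tau_k\le1$, and
$$\int g\,Tf\le\sum_{k\in J}2^{k+1}G_k=16\sum_{k\in J}m_k.\tag{3.2}$$

Integrating (2.1) over $(x_{k-1},x_k)$ and over $(x_k,x_{k+1})$ gives, for all $s,t>0$,
$$\rho_{p'}(tv\chi_{(0,x_k)})\ge2^{k-1}t-\tau_k,\qquad\rho_q(su\chi_{(x_k,\infty)})\ge sG_k-\tau_k.$$
If $s<2^{k-2}$ and $t<G_k/2$, both right sides exceed $2st-\tau_k$. Hence
$$\{(s,t):\ s<2^{k-2},\ t<G_k/2,\ \tau_k<st<1\}\subset\Omega_1.\tag{3.3}$$

We use this inclusion twice. First, if $m_k>1$, the set in (3.3) contains the region
$$2/G_k<s<2^{k-2},\qquad1/2<\tau<1,$$
whose area is $\frac12\log m_k$. Thus $m_k\le e^{2a}$ for every $k\in J$.

Second, the set in (3.3) contains the region
$$2^{k-3}<s<2^{k-2},\qquad\tau_k<\tau<\min(1,m_k/2).$$
These regions are disjoint for different $k$. Adding their areas gives
$$\sum_{k\in J}\min(1,m_k/2)\le\sum_{k\in J}\tau_k+\frac a{\log2}\le1+\frac{3a}2.$$

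The first bound shows that $m_k\le\max(2,e^{2a})\min(1,m_k/2)$. So (3.2) gives
$$\int g\,Tf\le16\max(2,e^{2a})(1+3a/2).$$
For $f,g$ with modulars at most $1$, apply this to $f/2$ and $g/2$. This proves (3.1).

### The other operators

The transpose of $\widetilde T$ is an operator of the form $T$, with $(u,v,p,q)$ replaced by $(v,u,q',p')$. The two operators have the same bilinear norm $\|\cdot\|_*$. The map $(s,t)\mapsto(Kt,s/K)$ preserves area and carries the set (1.3) of the transpose onto $\widetilde\Omega_K(u,v)$. The arguments above prove $D/8\le\|T\|_*\le1200D$, so the assertions for $\widetilde T$ follow with the same constants.

Finally, $f\mapsto w_2C_\lambda(f/w_1)$ is the sum of two positive operators: $T$ with $(u,v)=(x^{-\lambda}w_2,w_1^{-1})$, and $\widetilde T$ with $(u,v)=(w_2,x^{-\lambda}w_1^{-1})$. It is bounded exactly when both are. ∎

**Remark 1 (constant exponents).** Let $1<p,q<\infty$ be constant, and suppose $U(r)=\|u\chi_{(r,\infty)}\|_q$ and $V(r)=\|v\chi_{(0,r)}\|_{p'}$ are finite. Then (1.3) reads
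$$\tau<1,\qquad K\tau^{1/q}/U(r)<s<\tau^{1/p}V(r).$$
If $p\le q$, the set $\Omega_K$ is empty once $K\ge\sup UV$, which is the Muckenhoupt–Bradley condition. If $q<p$ and $1/\nu=1/q-1/p$, its area is $\int\min(1,UV/K)^\nu\,dV/V$, a truncated Maz'ya–Rozin integral.

**Remark 2 (Musielak–Orlicz spaces).** The statements about $T$ and $\widetilde T$ remain true if $a^{p(x)}$ and $a^{q(x)}$ are replaced by N-functions $\varphi(x,a)$ and $\psi(x,a)$ that are measurable in $x$, and the conjugate powers by $\varphi^*$ and $\psi^*$. The only change is in Lemma 1. There one takes $f=h^{-1}\varphi^*(x,h)\chi_E$ and uses the standard inequality $\varphi(x,\varphi^*(x,b)/b)\le\varphi^*(x,b)$.

## 4. Dyadic estimates for one weight

From now on assume (1.1). Then $1/q+1/p'=\lambda$ and $R:=\max(q^+,(p')^+)<\infty$. Put
$$\phi_k(\tau)=\|w\chi_{I_k}\|_{q,\tau},\qquad\psi_k(\tau)=\|w^{-1}\chi_{I_k}\|_{p',\tau}.$$
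Define $\Phi_k(\tau)$ and $\Psi_k(\tau)$ in the same way, with $(0,2^k]$ in place of $I_k$. All these quantities are positive. We omit the argument when $\tau=1$.

The exponents $\lambda q$ and $\lambda p'$ are conjugate, so $(ab)^{1/\lambda}\le a^q+b^{p'}$. Taking $a=w/\phi_k(\tau)$ and $b=w^{-1}/\psi_k(\tau)$, and integrating over $I_k$, we get
$$\phi_k(\tau)\psi_k(\tau)\ge\tfrac14(2^k/\tau)^\lambda.\tag{4.1}$$
This is trivial if one factor is infinite.

**Lemma 2.** *Suppose $K\ge1$ and $\Phi_k(\tau)\Psi_k(\tau)\le K(2^k/\tau)^\lambda$. Then*
$$\Phi_{k-1}(\tau)\le\delta\,\Phi_k(\tau),\qquad\Psi_{k-1}(\tau)\le\delta\,\Psi_k(\tau),\qquad\delta=\big(1-(4K)^{-R}\big)^{1/R}<1.$$

*Proof.* The ratios $\phi_k(\tau)/\Phi_k(\tau)$ and $\psi_k(\tau)/\Psi_k(\tau)$ are at most $1$, and by (4.1) their product is at least $1/(4K)$. So each is at least $1/(4K)$. Apply (2.5) to the sets $I_k$ and $(0,2^{k-1}]$. ∎

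In particular, if $w\in A_{p,q,0}$, there are $K\ge1$ and $\varepsilon>0$ such that
$$2^{-\lambda\max(j,k)}\Phi_k\Psi_j\le K2^{-2\varepsilon|j-k|}\qquad(j,k\in\mathbb Z).\tag{4.2}$$

For $f,g\ge0$ write
$$F_j=\int_{I_j}fw^{-1},\qquad G_k=\int_{I_k}gw,\qquad\mathcal B(f,g)=\sum_{j,k}2^{-\lambda\max(j,k)}F_jG_k.$$
On $I_k\times I_j$ the kernel of $C_\lambda$ is comparable to $2^{-\lambda\max(j,k)}$. By (2.2), the operator $C_\lambda:L^p_w\to L^q_w$ is therefore bounded if and only if $\mathcal B$ is bounded on the set $\{\rho_p(f)\le1,\ \rho_{q'}(g)\le1\}$.

## 5. Proof of Theorem B

Here $\lambda=1$, $q=p$, and
$$\mathcal A(b,\tau)=\frac\tau b\,\|w\chi_{(0,b)}\|_{p,\tau}\,\|w^{-1}\chi_{(0,b)}\|_{p',\tau}.$$
We add a fourth condition.

(iv) *There are $K\ge1$ and a summable sequence $\sigma_k\in(0,1]$, $k\in\mathbb Z$, such that $\mathcal A(2^k,\tau)\le K$ whenever $\sigma_k\le\tau\le1$.*

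**(iv) ⇒ (iii).** For $b\in I_k$ we have $\mathcal A(b,\tau)\le2\mathcal A(2^k,\tau)$. So the integral in (iii), with threshold $2K$, is at most $\log2\sum\sigma_k$.

**(iii) ⇒ (iv).** Let $e_k$ be the part of the integral in (iii) over $2^k<b<2^{k+1}$. For such $b$, and for $\tau/2<\tau'<\tau\le1$, (2.3) gives $\mathcal A(b,\tau')\ge\frac14\mathcal A(2^k,\tau)$. Thus $\mathcal A(2^k,\tau)>4K$ implies $e_k\ge\frac\tau2\log2>\tau/3$.

Put $\sigma_k=\min(1,3e_k+2^{-|k|})$. Then (iv) holds with constant $4K$ for every $k$ with $3e_k\le1$. Only finitely many indices remain, and for them $\sigma_k=1$. For these indices $\mathcal A(2^k,1)$ is finite, because $\Phi_k\Psi_k$ is nondecreasing in $k$ and finite for large $k$. Enlarging the constant gives (iv).

**(iv) ⇒ (ii).** Let $\rho_p(f)\le1$ and $\rho_{p'}(g)\le1$, and put
$$\mu_i=\sigma_i+\rho_p(f\chi_{I_i})+\rho_{p'}(g\chi_{I_i}).$$
Given $j,k$, let $m=\min(j,k)$, $n=\max(j,k)$ and $\tau=\min(1,\sum_{i=m}^n\mu_i)$. By (2.4),
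$$F_j\le2\tau\Psi_j(\tau),\qquad G_k\le2\tau\Phi_k(\tau).$$
Since $\sigma_i\le\tau\le1$ for $m\le i\le n$, Lemma 2 applies at each of these indices. Hence
$$2^{-n}F_jG_k\le4\tau\,\delta^{n-m}\mathcal A(2^n,\tau)\le4K\delta^{n-m}\sum_{i=m}^n\mu_i.$$
Summing over $j$ and $k$,
$$\mathcal B(f,g)\le8K\sum_{l\ge0}(l+1)\delta^l\,\Big(2+\sum_i\sigma_i\Big).$$

**(ii) ⇒ (i)** follows from $Nf\le C_1|f|$.

**(i) ⇒ (iv).** Put $K_0=4\|N\|+1$ and $M_0=(4K_0)^R$. Fix an integer $L\ge2M_0^2$, and let $W_k=(2^{k-L},2^k]$.

*Step 1: a summable set of exceptional levels.* Let $\theta_k$ be the supremum of those $\tau\in(0,1]$ for which
$$\tau\,\|w\chi_{W_k}\|_{p,\tau}\,\|w^{-1}\chi_{W_k}\|_{p',\tau}>K_02^k,\tag{5.1}$$
with $\sup\emptyset=0$. We claim that the sum of the $\theta_k$ over each residue class modulo $L$ is at most $1/2$.

Otherwise there are a finite subset $J$ of one class and numbers $\tau_k\in(0,1]$ satisfying (5.1) with $\sum_J\tau_k>1/2$. Taking $J$ minimal, we also have $\sum_J\tau_k\le1$. Choose
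$$0<a_k<\|w\chi_{W_k}\|_{p,\tau_k},\qquad0<b_k<\|w^{-1}\chi_{W_k}\|_{p',\tau_k}$$
with $\tau_ka_kb_k>K_02^k$. Lemma 1 gives $f_k,g_k\ge0$ supported in $W_k$ with
$$\rho_p(f_k),\ \rho_{p'}(g_k)\le\tau_k,\qquad\int f_kw^{-1}\ge\tau_kb_k,\qquad\int g_kw\ge\tau_ka_k.$$
The sets $W_k$, $k\in J$, are disjoint, so $f=\sum f_k$ and $g=\sum g_k$ have modulars at most $1$. Also $N(f/w)\ge2^{-k}\tau_kb_k$ a.e. on $W_k$. Therefore
$$2\|N\|\ge\int gw\,N(f/w)\ge\sum_J2^{-k}\tau_k^2a_kb_k>K_0/2,$$
a contradiction. Thus $\sum_k\theta_k<\infty$, and $\theta_k\le1/2$ for all $k$.

*Step 2: geometric growth above the exceptional levels.* If $\theta_l<\tau\le1$, then (5.1) fails at the index $l$, and in particular both norms in it are finite. Comparing with (4.1) gives
$$\|w\chi_{W_l}\|_{p,\tau}\le4K_0\phi_l(\tau),\qquad\|w^{-1}\chi_{W_l}\|_{p',\tau}\le4K_0\psi_l(\tau).$$

Let $j\le k$ and $\max_{j\le l\le k}\theta_l<\tau\le1$. Let $z_i$ denote either the sequence $\phi_i(\tau)^R$ or the sequence $\psi_i(\tau)^R$. By (2.5),
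$$\sum_{i=l-L+1}^lz_i\le M_0z_l\qquad(j\le l\le k).\tag{5.2}$$
If $j\le m\le k-L+1$, then (5.2) gives $z_m\le M_0z_i$ for $m\le i\le m+L-1$. Summing over these $i$ and using (5.2) again, we get $Lz_m\le M_0^2z_{m+L-1}$. Hence $z_m\le z_{m+L-1}/2$.

Iterate this from $m=j$, and use (5.2) with $l=k$ for the last incomplete step. The result is $z_j\le2M_02^{-(k-j)/L}z_k$. With $\eta=1/(2RL)$ and $C_0=(2M_0)^{1/R}$, this says
$$\phi_j(\tau)\le C_02^{-2\eta(k-j)}\phi_k(\tau),\qquad\psi_j(\tau)\le C_02^{-2\eta(k-j)}\psi_k(\tau).\tag{5.3}$$

*Step 3: passage to the whole interval.* The sequence
$$\sigma_k=\min\Big(1,\ 2^{-|k|}+\sum_{l\le k}2^{-\eta(k-l)}\theta_l\Big)$$
is summable. Let $\sigma_k\le\tau\le1$ and $j\le k$, and put $\tau'=\min(1,2^{\eta(k-j)}\tau)$.

We have $\tau'>\theta_l$ for $j\le l\le k$. If $\tau'=1$, this follows from $\theta_l\le1/2$. Otherwise $\sigma_k<1$, and it follows from the definition of $\sigma_k$. By (2.3) and (5.3),
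$$\phi_j(\tau)\le2^{\eta(k-j)}\phi_j(\tau')\le C_02^{-\eta(k-j)}\phi_k(\tau')\le C_02^{-\eta(k-j)}\phi_k(\tau).$$
Summing over $j\le k$ gives $\Phi_k(\tau)\le C\phi_k(\tau)$, where $C=C_0/(1-2^{-\eta})$. Likewise $\Psi_k(\tau)\le C\psi_k(\tau)$. Since $\tau>\theta_k$, inequality (5.1) fails, and so $\mathcal A(2^k,\tau)\le C^2K_0$. This is (iv). ∎

## 6. Proof of Theorem C

### Part (a)

If $f\ge0$, then $Qf\ge(2b)^{-\lambda}\int_0^bf$ on $(0,b)$. The weak type inequality therefore gives
$$b^{-\lambda}\|w\chi_{(0,b)}\|_q\int_0^bf\le C\|fw\|_p.$$
By (2.2), $w\in A_{p,q,0}$.

Conversely, let $w\in A_{p,q,0}$ and $\|fw\|_p\le1$. For $x\in I_k$, (2.2) and (4.2) give
$$|Qf(x)|\le C_\lambda|f|(x)\le4\sum_j2^{-\lambda\max(j,k)}\Psi_j\le C/\Phi_k.$$
So $\{|Qf|>\mu\}$ lies in the union of the nested intervals $(0,2^k]$ with $\Phi_k<C/\mu$. The Fatou property gives $\|w\chi_{\{|Qf|>\mu\}}\|_q\le C/\mu$.

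### Part (b): sufficiency

In part (b) it is enough to treat $Q=C_\lambda$, by Theorem B and the comparability of $C_\lambda$ and $S_\lambda$.

Assume (1.4) and let $w\in A_{p,q,0}$. Take $K,\varepsilon$ from (4.2), and take the corresponding $\Lambda$ from (1.4). Let $t_{jk}$ be the terms of the series in (1.4).

Let $\rho_p(f)\le1$ and $\rho_{q'}(g)\le1$. Put $a_j=\rho_p(f\chi_{I_j})$ and $b_k=\rho_{q'}(g\chi_{I_k})$. Fix $j,k$ with $F_jG_k\ne0$, and put $\tau=\max(a_j,b_k,t_{jk})\in(0,1]$. Since $\beta_jp\le1$ a.e. on $I_j$ and $(1-\gamma_k)q'\le1$ a.e. on $I_k$,
$$\|f\chi_{I_j}\|_p\,\|g\chi_{I_k}\|_{q'}\le\tau^{\beta_j}\tau^{1-\gamma_k}\le\tau^{1-d_{jk}}\le2^{\Lambda+\varepsilon|j-k|}\tau.$$
The last step is trivial if $d_{jk}=0$, and otherwise it follows from $\tau\ge t_{jk}$. By (2.2) and (4.2),
$$\mathcal B(f,g)\le4K2^\Lambda\sum_{j,k}2^{-\varepsilon|j-k|}(a_j+b_k+t_{jk}).$$
This is bounded independently of $f$ and $g$.

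### Part (b): necessity

Assume that $C_\lambda$ is bounded for every weight in $A_{p,q,0}$. We construct weights that detect the extreme values of the exponent on each $I_k$.

Put $\eta_k=2^{-|k|}$. Partition $I_k$ into three sets $X_k,Y_k,Z_k$ of positive measure such that
$$1/q\ge\gamma_k-\eta_k\ \text{ on }X_k,\qquad1/p\le\beta_k+\eta_k\ \text{ on }Y_k.$$
For $0<\alpha<\lambda$ define
$$w_\alpha(x)=\begin{cases}2^{\alpha k}|X_k|^{-1/q(x)},&x\in X_k,\\[2pt] 2^{(\alpha-\lambda)k}|Y_k|^{1/p'(x)},&x\in Y_k,\\[2pt] 2^{\alpha k}|Z_k|^{-1/q(x)},&x\in Z_k.\end{cases}$$
This weight is bounded above and below by positive constants on each $I_k$.

For a set $E$ of finite positive measure, $|E|^{-1/q(\cdot)}\chi_E$ has norm one in $L^q$, and $|E|^{-1/p'(\cdot)}\chi_E$ has norm one in $L^{p'}$. Using $1/q+1/p'=\lambda$ and $|I_k|\le2^k$, we get
$$\|w_\alpha\chi_{I_k}\|_q\le3\cdot2^{\alpha k},\qquad\|w_\alpha^{-1}\chi_{I_k}\|_{p'}\le3\cdot2^{(\lambda-\alpha)k}.$$
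Summing these geometric sequences shows that $w_\alpha\in A_{p,q,0}$.

Fix $0<\varepsilon<\lambda$. Let $B$ be a common bound for the forms $\mathcal B$ of the two weights $w_\varepsilon$ and $w_{\lambda-\varepsilon}$. Fix $m\in\mathbb Z$ and write $k=j+m$. Use $\alpha=\varepsilon$ if $m\le0$, and $\alpha=\lambda-\varepsilon$ if $m>0$. In both cases
$$2^{-\lambda\max(j,k)}\,2^{(\lambda-\alpha)j}\,2^{\alpha k}=2^{-\varepsilon|m|}.$$

Let $J$ be a finite set of indices $j$ with $d_{jk}>0$, and let $t_j>0$ satisfy $\sum_Jt_j\le1$. The functions
$$f=\sum_{j\in J}\Big(\frac{t_j}{|Y_j|}\Big)^{1/p(\cdot)}\chi_{Y_j},\qquad g=\sum_{j\in J}\Big(\frac{t_j}{|X_k|}\Big)^{1/q'(\cdot)}\chi_{X_k}$$
have modulars at most $1$. They satisfy
$$F_j\ge2^{(\lambda-\alpha)j}t_j^{\beta_j+\eta_j},\qquad G_k\ge2^{\alpha k}t_j^{1-\gamma_k+\eta_k}.$$
Keeping only the terms of $\mathcal B(f,g)$ with $k=j+m$, we obtain
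$$\sum_{j\in J}t_j^{\,1-d_{jk}+\eta_j+\eta_k}\le B\,2^{\varepsilon|m|}.\tag{6.1}$$

Choose $\Lambda\ge1$ with $2^{\Lambda/2}\ge2B$. This choice does not depend on $m$. Now take
$$t_j=2^{-(\Lambda+2\varepsilon|m|)/d_{jk}}\le1/2.$$

First consider the indices with $d_{jk}\ge2(\eta_j+\eta_k)$. For these, the term in (6.1) is at least
$$t_j^{1-d_{jk}/2}=2^{\Lambda/2+\varepsilon|m|}\,t_j.$$
So every finite sum of these $t_j$ that is at most $1$ is in fact at most $1/2$. Adding one term at a time, we conclude that their total sum is at most $1/2$.

For the other indices with $d_{jk}>0$ we have
$$t_j\le2^{-1/d_{jk}}\le d_{jk}<2(\eta_j+\eta_k),$$
and these terms sum to at most $12$. Hence $\sum_jt_j\le13$ for every $m$. Since $d_{jk}\le1$,
$$\sum_{j,k}2^{-(\Lambda+3\varepsilon|j-k|)/d_{jk}}\le13\sum_m2^{-\varepsilon|m|}<\infty.$$
As $\varepsilon$ can be arbitrarily small, (1.4) holds. ∎

## 7. Proof of Corollary D

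Fix $\varepsilon>0$. Since $d_{jk}\le1$, the pairs with $|j-k|\ge|j|/2$ contribute at most $\sum_m(4|m|+1)2^{-\varepsilon|m|}<\infty$ to (1.4). So only the pairs with $|j-k|<|j|/2$ and $|j|$ large matter.

**Part 3.** For such pairs, $I_j$ and $I_k$ lie in the same one of the intervals $(0,a)$ and $(1/a,\infty)$. Since $1/q=1/p-(1-\lambda)$, we have $d_{jk}=0$.

**Part 1.** For such pairs, $\ell(x)$ is comparable to $\log|j|$ on the convex hull of $I_j\cup I_k$. Up to endpoints, this hull is covered by a chain of $2|j-k|+1$ overlapping intervals $(x,2x)$. Also
$$1/q(x)-1/p(y)\le|p(x)-p(y)|.$$
Hence, for $|j|$ large enough,
$$d_{jk}\le\frac{C+\varepsilon|j-k|/3}{\log_2|j|}.$$
With $\Lambda=3C$, the corresponding term of (1.4) is at most $|j|^{-3}$. There are at most $|j|+1$ such terms for each $j$, so the series converges.

**Part 2.** Let $\lambda=1$ and $h\to\infty$. For large positive $k$ put $\kappa_k=\min(1/4,\inf_{I_k}h/\ell)$, and put $\kappa_k=0$ for all other $k$. Define a continuous exponent by
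$$\frac1{p(x)}=\frac12+\kappa_k\sin(2\pi\log_2x),\qquad x\in I_k.$$
Then $p-2=O(h/\ell)$ and $d_{kk}=2\kappa_k$. Since $\kappa_k\log k\to\infty$, for every $\Lambda$ we have $2^{-\Lambda/d_{kk}}\ge1/k$ for all large $k$. So (1.4) fails.

For the other assertion, put $y=\max(e,\log_2x)$ and
$$\frac1{p(x)}=\frac12+\frac14\sin\frac y{\log y}.$$
The derivative of $y/\log y$ is asymptotic to $1/\log y$. Hence $\operatorname{osc}_{(x,2x)}p=O(1/\ell(x))$, and there are integers $j_n\sim2\pi n\log n$ with $j_n/\log j_n-2\pi n\to0$. For fixed $m\ge1$ and large $n$, the mean value theorem gives
$$d_{j_n,j_n+m}\ge\frac1{p(2^{j_n+m})}-\frac1{p(2^{j_n})}\ge\frac m{8\log j_n}.$$
Take $\varepsilon=1/32$. Given $\Lambda$, choose $m\ge32\Lambda$. For large $n$, the term of (1.4) with index $(j_n,j_n+m)$ is at least $j_n^{-1/2}$. These terms have a divergent sum, so (1.4) fails. ∎

## References

1. K. F. Andersen, *Weighted inequalities for the Stieltjes transformation and Hilbert's double series*, Proc. Roy. Soc. Edinburgh Sect. A 86 (1980), 75–84.
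2. S. Bloom and R. Kerman, *Weighted $L_\Phi$ integral inequalities for operators of Hardy type*, Studia Math. 110 (1994), 35–52.
3. J. S. Bradley, *Hardy inequalities with mixed norms*, Canad. Math. Bull. 21 (1978), 405–408.
4. D. Cruz-Uribe, E. Dalmasso, F. J. Martín-Reyes and P. Ortega Salvador, *The Calderón operator and the Stieltjes transform on variable Lebesgue spaces with weights*, arXiv:1901.07472.
5. D. Cruz-Uribe and F. I. Mamedov, *On a general weighted Hardy type inequality in the variable exponent Lebesgue spaces*, Rev. Mat. Complut. 25 (2012), 335–367.
6. L. Diening, *Maximal function on Musielak–Orlicz spaces and generalized Lebesgue spaces*, Bull. Sci. Math. 129 (2005), 657–700.
7. L. Diening, P. Harjulehto, P. Hästö and M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.
8. J. Duoandikoetxea, F. J. Martín-Reyes and S. Ombrosi, *Calderón weights as Muckenhoupt weights*, Indiana Univ. Math. J. 62 (2013), 891–910.
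9. F. Gonçalves, T. Oikari and T. Roberts, *An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces*, arXiv:2611.33058.
10. O. Kováčik and J. Rákosník, *On spaces $L^{p(x)}$ and $W^{k,p(x)}$*, Czechoslovak Math. J. 41 (1991), 592–618.
11. Q. Lai, *Weighted modular inequalities for Hardy type operators*, Proc. London Math. Soc. 79 (1999), 649–672.
12. A. K. Lerner, *Dual boundedness of the maximal operator on concave Banach function spaces*, arXiv:2608.01140.
13. A. K. Lerner, *An integral test for the maximal operator on variable Lebesgue spaces*, arXiv:2611.39868.
14. E. Lomakina and V. Stepanov, *On the Hardy-type integral operators in Banach function spaces*, Publ. Mat. 42 (1998), 165–194.
15. F. Mamedov, F. M. Mammadova and M. Aliyev, *Boundedness criterions for the Hardy operator in weighted $L^{p(\cdot)}(0,l)$ space*, J. Convex Anal. 22 (2015), 553–568.
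16. F. I. Mamedov and Y. Zeren, *On equivalent conditions for the general weighted Hardy type inequality in space $L^{p(\cdot)}$*, Z. Anal. Anwend. 31 (2012), 55–74.
17. V. G. Maz'ya, *Sobolev Spaces*, Springer, 1985, §1.3.
18. B. Muckenhoupt, *Hardy's inequality with weights*, Studia Math. 44 (1972), 31–38.
19. A. Nekvinda, *Equivalence of $\ell^{\{p_n\}}$ norms and shift operators*, Math. Inequal. Appl. 5 (2002), 711–723.
20. G. Sinnamon, *A note on the Stieltjes transformation*, Proc. Roy. Soc. Edinburgh Sect. A 110 (1988), 73–78.
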